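\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Schub}{{\mathfrak S}}
\newcommand{\Groth}{{\mathfrak G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\wb}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hG}{\hat G}
\newcommand{\hB}{\hat B}
\newcommand{\hT}{\hat T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
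\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A component formula for string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $Q$ be a finite quiver, possibly with loops and oriented cycles, and let $(e_i)$ be a dimension vector. The group $G=\prod\GL(e_i)$ acts by change of basis on $V=\bigoplus_{a:i\to j}\Hom(\C^{e_i},\C^{e_j})$. Every $G$-stable closed subvariety $\Omega\subset V$ has an equivariant cohomology class $[\Omega]$, its {\em Thom polynomial}. Our subject is the Thom polynomials that arise from modules over string algebras.

When $Q$ is equioriented of type $A$, the class of an orbit closure is given by the {\em component formula}
\[ [\Omega]=\sum_{(w_1,\dots,w_n)}\Schub_{w_1}(x^1;x^0)\cdots\Schub_{w_n}(x^n;x^{n-1}) \]
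of Knutson, Miller, and Shimozono \cite{KMS} and Buch, Feh\'er, and Rim\'anyi \cite{BFR}. Its terms are products of double Schubert polynomials, indexed by the minimal lace diagrams of the orbit. Buch and Rim\'anyi extended the formula to all orientations \cite{BuR}. Versions in $K$-theory are due to Buch \cite{Bu} and Miller \cite{Mi} in the equioriented case, and to Kinser, Knutson, and Rajchgot \cite{KKR} for any orientation (see also \cite{LR}). Elkin has recently given a version for Chern--Schwartz--MacPherson classes \cite{El}. All of these papers treat quivers of type $A$ without relations. For other quivers, Kinser has suggested using coefficient quivers as lace diagrams \cite{Ki}.

Lace diagrams of this kind describe the modules over any {\em string algebra} \cite{GP,BR}. This class contains the path algebras of types $A$ and $\wt A$, all gentle algebras, and the algebras $\C[a,b]/(ab,a^m,b^n)$. Relations are now present, a strand may cross itself, and strands may close up, in which case the orbits come in continuous families. Orbit closures need be neither normal nor Cohen--Macaulay \cite{Zw}. We can therefore use neither the uniqueness theorem of \cite{BFR}, which requires finitely many orbits, nor the comparison with Schubert varieties of \cite{KMS,KKR}.

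We prove that the component formula nevertheless holds for every string algebra. Each module has a lace diagram $\bw$, and we let $\Omega_\bw$ be the closure of the set of modules with this diagram. This is an orbit closure if $\bw$ has no closed strands; otherwise the band parameters are allowed to vary. Our main result is
\[ [\Omega_\bw]=\sum_\bu\Schub_\bu \,, \]
where $\bu$ runs over the minimal lace diagrams equivalent to $\bw$. The polynomials $\Schub_\bu$ are obtained from products of linear forms by divided differences, and they are products of double Schubert polynomials when there are no relations. Behind the formula is a {\em reduced} Gr\"obner degeneration of $\Omega_\bw$, which also gives a formula in $K$-theory.

We also give a positive formula, now with multiplicities, for the individual orbits in a family. It applies whenever no two summands of the module have the same band and the same eigenvalue, and so covers all indecomposable modules. For the remaining orbits we show that a positive formula exists, but we do not determine its coefficients.

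The degeneration we use is that of \cite{KMS}. To find its components, we sort the dots of a lace diagram so that $\Omega_\bw$ is swept out by a single Borel orbit closure. This plays the role of Reineke's resolution for Dynkin quivers \cite{Re}, and it reduces the problem to the degeneration of the diagonal of a flag variety \cite{Br}. The sorting is related to the order on words in \cite{GP} and to the linked pairs of \cite{CL}. Reducedness comes from a Frobenius splitting of the whole family. Here we follow an idea of He and Thomsen \cite{HT}, who split the diagonal sweeps of Borel orbit closures in group embeddings, and we use Knutson's leading term criterion \cite{Kn2}.

Section~\ref{sec:component} contains the definitions and the statement of the formula. Section~\ref{sec:grobner} identifies the components of the degeneration, and section~\ref{sec:frobenius} shows that it is reduced. Single orbits with band summands are treated in section~\ref{sec:bands}, and Grothendieck classes in section~\ref{sec:ktheory}.

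\section{The component formula}
\label{sec:component}

Give each vertex $i$ of $Q$ two {\em sides}, $i^+$ and $i^-$. We assume that for every arrow $a:i\to j$ a side $\tl(a)$ of $i$ and a side $\hd(a)$ of $j$ have been chosen, so that both maps $\tl$ and $\hd$ are injective. Set
\[ R=\{\phi\in V\mid \phi_b\phi_a=0\text{ whenever }\tl(b)=\hd(a)\}\,. \]
These are the relations of a locally gentle algebra. For any string algebra the sides can be chosen so that these relations hold \cite[\S3]{BR}, and its modules are then points of $R$.

A {\em lace diagram} $\bw$ has a column of dots $1,\dots,e_i$ for each vertex $i$. Every dot has one {\em port} on each of the two sides. The diagram contains {\em segments} labeled by arrows. A segment with label $a$ joins a port on the side $\tl(a)$, its {\em tail}, to a different port on the side $\hd(a)$, its {\em head}. No port belongs to two segments, and unused ports are called {\em free}. The {\em rank vector} $r=(r_a)$ counts the segments with each label. The diagram defines a point $\phi^\bw\in R$: the $(p,q)$ entry of $\phi^\bw_a$ is one if a segment with label $a$ goes from dot $q$ to dot $p$, and is zero otherwise.

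The connected components of $\bw$ are its {\em strands}. They are paths ({\em open} strands) or cycles ({\em closed} strands). We call $\bw$ {\em primitive} if no closed strand has a non-trivial automorphism preserving labels and directions. Two diagrams are {\em equivalent} if they differ by a renumbering of the dots, that is, by an element of $W=\prod S_{e_i}$.

Let $\bw$ be primitive, and suppose that its closed strands fall into isomorphism classes, or {\em bands}, of sizes $n_1,\dots,n_h$. In the $l$'th band select one segment together with its copies in the other strands. These segments form an identity block of size $n_l$ in $\phi^\bw$. For $g=(g_l)\in\prod\GL(n_l)$, let $\phi^\bw(g)$ be the result of replacing these blocks with the matrices $g_l$. By the classification of modules over string algebras \cite{BR,CB}, every $G$-orbit in $R$ contains a point $\phi^\bw(g)$, with $\bw$ unique up to equivalence and $g$ unique up to conjugacy. We define
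\[ \Omega_\bw=\wb{\textstyle\bigcup_g G\cdot\phi^\bw(g)}\,. \]
For a string algebra of finite representation type, every orbit closure has this form. For an arbitrary string algebra, so does every irreducible component of a module variety.

We order the ports on a side $i^+$ by increasing dot number, and those on a side $i^-$ by decreasing dot number. The {\em type} $c(\pi)$ of a port is $-1$, $0$, or $1$, according as $\pi$ is a tail, free, or a head. A {\em crossing} is either
\begin{itemize}
\item a pair of ports $\pi<\pi'$ on the same side with $c(\pi)>c(\pi')$, or
\item a pair of segments with the same label whose tails come in the same order as their heads.
\end{itemize}
The {\em length} $\ell(\bw)$ is the number of crossings. A diagram is {\em minimal} if no equivalent diagram is shorter. The group $W\times W$ permutes the ports on the positive and negative sides independently, and so acts on lace diagrams. A transposition of two adjacent ports on one side will be called a {\em swap}.

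Let $\bw_r$ be the diagram with rank vector $r$ in which heads come first and tails come last on every side, and the $j$'th tail with label $a$ is joined to the $j$'th head. The heads and tails with label $a$ index an $r_a\times r_a$ block of $\phi_a$. Let $A_r\subset V$ be the coordinate subspace where each $\phi_a$ vanishes outside this block, and the block is upper triangular in the order of the ports.

Take a variable $x_\pi$ for each port and a variable $z_a$ for each arrow. The entry of $\phi_a$ indexed by the ports $\rho$ on $\hd(a)$ and $\pi$ on $\tl(a)$ has {\em weight} $x_\rho-x_\pi+z_a$. Let $\Schub_{\bw_r}$ be the product of the weights of all entries that vanish on $A_r$. If the swap $s$ exchanges $\pi<\pi'$ and $\ell(s\bw)<\ell(\bw)$, we set
\begin{equation}\label{eqn:dd}
 \Schub_{s\bw}=\frac{\Schub_\bw-s\,\Schub_\bw}{x_{\pi'}-x_\pi}\,.
\end{equation}
Lemma~\ref{lemma:borel} will show that this defines $\Schub_\bw$ unambiguously for all diagrams.

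In formulas for $G$-stable varieties, the variables of both ports of dot $p$ in column $i$ are set equal to the Chern root $x^i_p$ of $G$. The variables $z_a$ belong to the torus that rescales the maps $\phi_a$. Setting them to zero gives the $G$-equivariant class.

\begin{thm}\label{thm:main}
For every primitive lace diagram $\bw$ we have
\[ [\Omega_\bw]=\sum_\bu\Schub_\bu\,, \]
where the sum is over all minimal lace diagrams equivalent to $\bw$.
\end{thm}

\begin{example}\label{ex:band}
Let $Q$ have one vertex and two loops, with $\tl(a)=\hd(b)=+$ and $\hd(a)=\tl(b)=-$. The relations are $\phi_a\phi_b=\phi_b\phi_a=0$. Take two dots, and let $\bw$ have two segments from dot $1$ to dot $2$, with labels $a$ and $b$. They form one closed strand, and $\Omega_\bw$ consists of the pairs of proportional nilpotent matrices. Both numberings of the dots have length one. With $x=x_1-x_2$, their polynomials are
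\[ z_az_b(z_a\pm x)(z_b\pm x)(z_a+z_b\mp x)\,, \]
and the sum is $[\Omega_\bw]=2z_a^2z_b^2(z_a+z_b)$.
\end{example}

We now interpret the polynomials geometrically. For each side $\kappa=i^\pm$ let $E_\kappa$ be a copy of $\C^{e_i}$. We regard $\phi\in V$ as an endomorphism of $\bigoplus E_\kappa$, whose standard basis we identify with the set of ports. The group $\hG=\prod\GL(E_\kappa)=G\times G$ acts on $V$ by conjugation and preserves $R$, and $G$ acts diagonally. Let $B,B^-\subset G$ be the groups of upper and lower triangular matrices, and put $T=B\cap B^-$ and $\hT=T\times T$. The group $\hB=B\times B^-$ is upper triangular in the order of the ports. Each swap $s$ gives a minimal parabolic subgroup $P_s\supset\hB$.

Since diagonalizable matrices are dense, $\Omega_\bw$ is the closure of $G\hT\phi^\bw$. In particular it is irreducible. We write $O_\bw=\hB\phi^\bw$ and $X_\bw=\wb{O_\bw}$. The points of $R$ with rank vector $r$ form one $\hG$-orbit, whose closure is denoted by $R_r$.

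The following lemma is a graded version of known facts about Borel orbits of square-zero matrices \cite{Me,BoR,BP}. The polynomials $\Schub_\bw$ are the corresponding analogues of the Joseph--Melnikov polynomials of \cite{KZJ}.

\begin{lemma}\label{lemma:borel}
{\rm(i)} The map $\bw\mapsto O_\bw$ is a bijection from lace diagrams to $\hB$-orbits in $R$. If $\bw$ has rank vector $r$, then $O_\bw$ has codimension $\ell(\bw)$ in $R_r$.

{\rm(ii)} For any swap $s$ we have $P_s\phi^\bw=O_\bw\cup O_{s\bw}$. If $\ell(s\bw)<\ell(\bw)$, then $P_s\times^{\hB}O_\bw\to P_s\phi^\bw$ is bijective, and $P_s\times^{\hB}X_\bw\to X_{s\bw}$ is proper and birational. Otherwise $P_sX_\bw=X_\bw$.

{\rm(iii)} We have $X_{\bw_r}=A_r$. Every diagram with rank vector $r$ is obtained from $\bw_r$ by a sequence of swaps, each of which lowers the length.
\end{lemma}

\begin{proof}
(i) For $\phi\in R$, let $I_\kappa\subset E_\kappa$ be the image of the arrow with head $\kappa$, or zero if there is none. Let $K_\kappa$ be the kernel of the arrow with tail $\kappa$, or $E_\kappa$ if there is none. To give $\phi$ is to give flags $I_\kappa\subset K_\kappa$ and isomorphisms $E_{\tl(a)}/K_{\tl(a)}\to I_{\hd(a)}$. By the Bruhat decomposition, $\hB$ moves the flags to a unique coordinate position. This assigns types to the ports, and the codimension of the Schubert cell is the number of crossings of the first kind. The stabilizer of the coordinate flags acts on the spaces $I_\kappa$ and $E_\kappa/K_\kappa$ through the full product of their Borel subgroups. It therefore moves each isomorphism to a unique permutation matrix. The codimensions of these Bruhat cells count the crossings of the second kind.

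(ii) If both swapped ports are free then $s\bw=\bw$. Otherwise exactly one crossing is created or destroyed.

We construct an endomorphism $N$ of square zero that commutes with $\phi^\bw$. If the two ports have different types or are both free, name them $\pi,\pi'$ so that $c(\pi)\le c(\pi')$. Then $\pi$ is not a head and $\pi'$ is not a tail, and we let $N$ send $\pi$ to $\pi'$ and kill all other ports. If both ports are tails or both are heads, name them so that the other ends $\rho,\rho'$ of their segments satisfy $\rho'<\rho$. In this case $N$ also sends $\rho$ to $\rho'$.

The group $1+\C N\subset P_s$ fixes $\phi^\bw$. It has two orbits on $P_s/\hB=\bP^1$, a point and an affine line, each containing one of the points $\hB$ and $s\hB$. Hence $P_s\phi^\bw=O_\bw\cup O_{s\bw}$. If $\ell(s\bw)\ge\ell(\bw)$, then $O_\bw$ is dense in this set by (i). Otherwise $O_\bw$ is the smaller orbit and corresponds to the fixed point. This point is then the whole fiber of $P_s\times^{\hB}O_\bw$ over $\phi^\bw$.

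(iii) The orbit $O_{\bw_r}$ consists of the points of $A_r$ whose triangular blocks are invertible. If $\bw\ne\bw_r$, then either the type increases between two adjacent ports, or two adjacent tails belong to segments that do not cross. In both cases a swap raises the length. Repeating this leads to $\bw_r$.
\end{proof}

By (ii), (iii), and localization on $\bP^1$, the equivariant classes $[X_\bw]$ satisfy the definition of $\Schub_\bw$. Thus $\Schub_\bw=[X_\bw]$.

If there are no relations, then $X_\bw$ is a product of matrix Schubert varieties, so $\Schub_\bw$ is a product of double Schubert polynomials \cite{Fu}. In type $A$, let $i^+$ and $i^-$ be the right and left sides of column $i$. Our length then differs from that of \cite{KMS,BFR,BuR} by the constant $\codim R_r$, and Theorem~\ref{thm:main} becomes the component formula of those papers.

\section{Components of the Gr\"obner degeneration}
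\label{sec:grobner}

Let $\lambda(t)\in G$ be given by $\diag(t,t^2,\dots,t^{e_i})$ at each vertex, and put $\gamma(t)=(\lambda(t),1)\in\hT$. Fix a primitive diagram $\bw$ with rank vector $r$, and write $\Omega=\Omega_\bw$. Let $\wt\Omega\subset\bA^1\times V$ be the closure of the set of points $(t,\gamma(t)\phi)$ with $t\ne0$ and $\phi\in\Omega$. Let $\Omega_0$ be its scheme-theoretic fiber over $t=0$.

\begin{thm}\label{thm:degen}
The scheme $\Omega_0$ is reduced. Its irreducible components are the varieties $X_\bu$ for the minimal diagrams $\bu$ equivalent to $\bw$.
\end{thm}

The family $\wt\Omega\to\bA^1$ is flat, and it is equivariant for $T$ and for the rescaling of arrows. So $\Omega$ and $\Omega_0$ have the same classes in equivariant cohomology and $K$-theory, and Theorem~\ref{thm:degen} implies Theorem~\ref{thm:main}. We find the components in this section and prove reducedness in the next.

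For a parabolic subgroup $P\supset B$ of $G$, let $W_P$ be its Weyl group and $W^P$ the set of shortest representatives of $W/W_P$. Let $v_0\in W$ and $v_P\in W_P$ be the longest elements. The key to the proof is the following lemma.

\begin{lemma}\label{lemma:sort}
There exist an integer $d$, a diagram $\bw'$ equivalent to $\bw$, and a parabolic subgroup $P\supset B$ with the following properties, where $\by=(1,v_0v_P)\bw'$.

{\rm(i)} Some diagram equivalent to $\bw$ has length $d$, and $\ell(\by)=d+\dim G/P$.

{\rm(ii)} The variety $Y=(1,v_0)X_\by$ is the closure of $(P\times P)\phi^{\bw'}$.

{\rm(iii)} Each dot on a closed strand of $\bw'$ is a block of size one for $P$.
\end{lemma}

\begin{proof}
Define the {\em itinerary} $(c_1,c_2,\dots)$ of a port $\pi$ as follows. If $\pi$ is free, it is the zero sequence. Otherwise $c_1=c(\pi)$; we follow the segment at $\pi$ to its other end, and $(c_2,c_3,\dots)$ is the itinerary of the opposite port of the dot we reach. Each dot has two itineraries, $c^+$ and $c^-$. Two dots of a column are {\em parallel} if both of their itineraries agree.

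Corresponding segments at parallel dots lead to parallel dots. Identifying parallel dots therefore makes $\bw$ a covering of a smaller lace diagram. Since $\bw$ is primitive, the covering is trivial, so $\bw$ consists of copies of the strands of the smaller diagram. Orient each of these strands and number its copies. Every dot now has an entry port and an exit port.

We reorder the ports of $\bw$ in two ways.
\begin{enumerate}
\item[(A)] Sort each column lexicographically by $(c_1^+,-c_1^-,c_2^+,-c_2^-,\dots)$. Use this order on the positive side and its reverse on the negative side. Among parallel dots, order exit ports by increasing copy number and entry ports by decreasing copy number.
\item[(B)] Sort each column lexicographically by $(-c_1^+,-c_1^-,-c_2^+,-c_2^-,\dots)$, and use this order on both sides. Treat parallel dots on open strands as in (A). Order parallel dots on closed strands by increasing copy number on both sides.
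\end{enumerate}
In (A) the two sides of each column have opposite orders, so the result is equivalent to $\bw$. Let $\bw'$ be obtained by numbering the dots of $\bw$ in the order that (B) gives to their positive ports. Let the blocks of $P$ be the classes of parallel dots on open strands, together with the single dots on closed strands. In (B) the negative ports come in the same order as the positive ones, except that each block is reversed. So the result of (B) is $\by$.

We count crossings. Consider two dots of $\bw$ that lie in one column and are not parallel. If their ports on some side are both tails or both heads, then the two segments have the same label and lead to another such pair. Continuing in both directions, we obtain a maximal sequence of pairs $(p_1,q_1),\dots,(p_m,q_m)$, with $p_j$ joined to $p_{j+1}$ and $q_j$ joined to $q_{j+1}$. We call it a {\em corridor}. It cannot close up, since its pairs would then be parallel. The corridors partition the unordered pairs of non-parallel dots.

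Draw the corridor from left to right. Let $\alpha$ be the sign of $c(\pi')-c(\pi)$, where $\pi$ and $\pi'$ are the left ports of $p_1$ and $q_1$. Define $\beta$ in the same way from the right ports of $p_m$ and $q_m$. Such a sign is zero only if both ports are free, so $\alpha$ and $\beta$ are not both zero.

Given an ordering of the ports, put $\alpha_j=1$ if the left port of $p_j$ precedes that of $q_j$, and $\alpha_j=-1$ otherwise. Define $\beta_j$ similarly from the right ports. The corridor contributes one crossing for each of the following equations that holds:
\begin{equation}\label{eqn:corridor}
 \alpha_1=-\alpha,\qquad \beta_1=\alpha_2,\quad\dots,\quad\beta_{m-1}=\alpha_m,\qquad\beta_m=-\beta\,.
\end{equation}
We number these equations from $0$ to $m$.

The left itineraries of $p_j$ and $q_j$ first differ at position $j$, with sign $\alpha$, or agree if $\alpha=0$. The right itineraries first differ at position $m+1-j$, with sign $\beta$, or agree if $\beta=0$. Hence there is an index $0\le j_0\le m$ such that the lexicographic comparison of $p_j$ and $q_j$ is decided on the left for $j\le j_0$ and on the right for $j>j_0$. The values of $(\alpha_j,\beta_j)$ are
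\[ \begin{array}{c|cc}
 & j\le j_0 & j>j_0\\ \hline
 \text{(A)} & (\alpha,-\alpha) & (-\beta,\beta)\\
 \text{(B)} & (-\alpha,-\alpha) & (-\beta,-\beta)
\end{array} \]
In both orderings, equation $j_0$ of (\ref{eqn:corridor}) says that $\alpha=\beta$. The other $m$ equations all fail in (A) and all hold in (B).

Two copies of the same strand contribute no crossings at parallel dots in (A). The same is true in (B) if they are open. If they are closed, with $m$ dots each, then in (B) their $m$ pairs of corresponding segments all cross.

Let $d$ be the number of corridors with $\alpha=\beta$. We have shown that (A) has $d$ crossings, and that (B) has in addition one crossing for each pair of dots in a column that lie in different blocks. This proves (i).

A swap of two ports of $\by$ from the same block does not lower the length. By Lemma~\ref{lemma:borel}(ii), $X_\by$ is stable under $P\times v_0Pv_0$, so $Y$ is stable under $P\times P$. Since $Y$ is the closure of $(B\times B)(1,v_P)\phi^{\bw'}$, this proves (ii). Part (iii) holds by construction.
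\end{proof}

For $v\in W^P$ we put $\hat v=(v,vv_Pv_0)\in W\times W$. This element has Coxeter length $\dim G/P$. The diagram $\hat v\by=(v,v)\bw'$ is equivalent to $\bw$.

\begin{prop}\label{prop:support}
We have $\Omega=GY$ and $\dim\Omega=\dim Y+\dim G/P$. The irreducible components of $\Omega_0$ are those stated in Theorem~\ref{thm:degen}.
\end{prop}

\begin{proof}
Let $n=(n^+,n^-)$ be a unipotent element of $\hB$, and put $g(t)=\lambda(t)^{-1}n^+\lambda(t)\,n^-\in G$. Then
\begin{equation}\label{eqn:limit}
 \lim_{t\to0}\gamma(t)\,g(t)\,\gamma(t)^{-1}=n\,.
\end{equation}
Let $\bu$ be equivalent to $\bw$ and let $\phi\in\hT\phi^\bu$. Then $g(t)\gamma(t)^{-1}\phi\in\Omega$ for all $t\neq0$, so $n\phi\in\Omega_0$. This shows that
\begin{equation}\label{eqn:lower}
 X_\bu\subset\Omega_0\quad\text{for every $\bu$ equivalent to $\bw$.}
\end{equation}
All components of $\Omega_0$ have dimension $\dim\Omega$, so $\dim\Omega\ge\dim R_r-d$. On the other hand, $GY$ is closed and irreducible, and it contains $\Omega$ by Lemma~\ref{lemma:sort}(ii). Its dimension is at most $\dim Y+\dim G/P=\dim R_r-d$. This proves the first two assertions, and shows that $d$ is the length of the minimal diagrams.

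As $t\to0$, the translate by $\gamma(t)$ of the diagonal of $G/B\times G/B$ tends to the union of the products $\wb{BvB}/B\times\wb{B^-vB}/B$ for $v\in W$ \cite[\S3.1]{Br}. Since $\Omega=GY$ and $G/B$ is projective, $\Omega_0$ is contained as a set in the union of the varieties
\begin{equation}\label{eqn:piece}
 \big(\wb{BvP}\times\wb{B^-vP}\big)\,Y=\wb{\hB\hat v\hB}\;X_\by\,,\qquad v\in W^P.
\end{equation}
A reduced word for $\hat v$ presents the right side as the result of applying $\dim G/P$ minimal parabolic subgroups to $X_\by$. Its dimension is therefore at most $\dim\Omega$. If equality holds, then every step raises the dimension, and the variety is $X_{\hat v\by}$ by Lemma~\ref{lemma:borel}(ii).

Thus each component of $\Omega_0$ is $X_\bu$ for a diagram $\bu$ of length $d$ equivalent to $\bw$. Every such diagram gives a component by (\ref{eqn:lower}).
\end{proof}

\begin{remark}
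Theorem~\ref{thm:degen} fails for the closure $\Omega$ of $G\hT\phi^\bw$ if $\bw$ is not assumed primitive. Take a single loop without relations, and let $\bw$ be a permutation of cycle type $(3,2,1)$. No conjugate of $\bw$ preserves both $\{1\}$ and $\{1,2\}$, so the product of the first two leading principal minors vanishes on all the varieties $X_\bu$. The theorem would then force a non-zero cubic to vanish on $\Omega$. But a general point of $\Omega$ is regular semisimple, so by Kostant's theorem \cite{Ko} the ideal of $\Omega$ is generated by invariants. None of these has degree at most three, because the coefficients of $X^5$, $X^4$, $X^3$ in $(X^3-a)(X^2-b)(X-c)$ are algebraically independent.
\end{remark}

\section{Proof of reducedness using Frobenius splitting}
\label{sec:frobenius}

Let $\Fl=\hG/\hB$. A point $F\in\Fl$ consists of a complete flag $F^\kappa_\bullet$ in each $E_\kappa$. At the base point $o$, the space $F^\kappa_j$ is spanned by the first $j$ ports. Let $\cA=\hG\times^{\hB}A_r$, a subbundle of $\Fl\times V$, and consider the smooth variety
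\[ Z=\{(F,F',\phi)\in\Fl\times\Fl\times V\mid\phi\in\cA_{F'}\}\,. \]
The projection $f:Z\to R_r$ is proper and surjective. It has a rational section, obtained by choosing bases that put $\phi$ in the form $\phi^{\bw_r}$.

Kempf proved that if a parabolic subgroup of $\hG$ acts completely reducibly on a subspace $L\subset V$, then $\hG L$ is normal \cite{Ke}. Taking $L$ to be the space of arbitrary matrices in the blocks of $A_r$, we see that $R_r$ is normal. It follows that $f_*\cO_Z=\cO_{R_r}$.

All our varieties are defined over $\Q$. We reduce them modulo a large prime $p$ and work over $\wb{\mathbb F}_p$. The equalities $f_*\cO_Z=\cO_{R_r}$ and $\Omega=GY$ remain true. We use the following facts from \cite[\S\S1.1--1.3]{BK}.

(F1) Compatibly split subschemes are reduced. They are closed under taking irreducible components, unions, and scheme-theoretic intersections. The closure of a compatibly split subvariety of an open subset is compatibly split.

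(F2) If $f$ is proper and $f_*\cO=\cO$, then a splitting of the source induces a splitting of the target. It is compatible with the images of compatibly split subvarieties.

(F3) For an anticanonical section $\Theta$ on a smooth variety, $\Theta^{p-1}$ defines a $p^{-1}$-linear map $\Phi:\cO\to\cO$ that preserves the ideal of $\Theta$. In local coordinates, the value of $\Phi(1)^p$ at the origin is the coefficient in $\Theta^{p-1}$ of the $(p-1)$'st power of the product of all coordinates.

\begin{prop}\label{prop:split}
For large $p$ there is an open neighborhood $U$ of $0\in\bA^1$ and a Frobenius splitting of $U\times R_r$ that is compatible with $\wt\Omega|_U$, with $\{0\}\times R_r$, and with $\{0\}\times X_\bu$ for every diagram $\bu$ with rank vector $r$.
\end{prop}

\begin{proof}
We write $e$ for the dimension of whichever space $E_\kappa$ is being considered. Put $\cL=\bigotimes_\kappa\bigotimes_{0<j<e}(\det F_j^\kappa)^{-1}$. Then $\omega_{\Fl}^{-1}=\cL^2$, and $\omega_Z^{-1}$ is the pullback of $\cL^2\boxtimes(\cL^2\otimes\det\cA)$.

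The bundle $\cA$ is filtered by line bundles, one for each entry of the triangular blocks. The product of those for the entries above the diagonal is
\[ \cN=\bigotimes_a\bigotimes_{0<j<r_a}\det F_j^{\hd(a)}\otimes\det F^{\tl(a)}_{e-j}\,. \]
The product $\delta$ of the diagonal entries of $\phi$, with respect to $F'$, is a section of $\det\cA\otimes\cN^{-1}$ on $Z$. Since $r_a+r_b\le e$ when $\hd(a)=\tl(b)$, no factor of $\cN$ is repeated. So $\cL\otimes\cN$ is a product of some of the bundles $(\det F_j^\kappa)^{-1}$. Let $\tau$ be its section given by the product of the corresponding Pl\"ucker coordinates that do not vanish at $o$.

Let $M(\phi)$ be the product, over all $a$ and $0<j<r_a$, of the minors of $\phi_a$ given by the first $j$ ports of $\hd(a)$ and the last $j$ ports of $\tl(a)$. Finally define sections of $\cL\boxtimes\cL$ and of $\cL$ by
\begin{align*}
 \Delta(F,F')&=\prod_\kappa\prod_{0<j<e}\det\big(F^\kappa_j\oplus (F')^\kappa_{e-j}\to E_\kappa\big)\,,\\
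 \Sigma(F)&=\prod_i\prod_{0<j<e_i}\det\big(F^{i^+}_j\oplus F^{i^-}_{e_i-j}\to\C^{e_i}\big)\,.
\end{align*}
Let $\Sigma_t(F)$ be $\Sigma(\gamma(t)^{-1}F)$ times the power of $t$ that makes it regular and non-zero at $t=0$. By Laplace expansion, $\Sigma_0$ is up to sign the product, over all $\kappa$ and $j$, of the Pl\"ucker coordinate of $F_j^\kappa$ for the last $j$ ports. The product
\[ \Theta=t\;\Sigma_t(F)\,\Delta(F,F')\,\tau(F')\,\delta(F',\phi)\,M(\phi) \]
is an anticanonical section on $\bA^1\times Z$. Let $\Phi$ be the map given by (F3).

We use the chart $(F,F',\phi)=(no,\,nn'o,\,nn'\psi)$, where $\psi\in A_r$ and $n,n'\in\hG$ are lower unitriangular in the order of the ports. Let $D(n)$ be the product of the proper lower left corner minors of $n$. Both $\tau$ and $M$ are invariant under lower unitriangular matrices. Hence, up to a non-zero constant,
\[ \Theta\equiv t\,D(n)\,D(n')\,\delta(\psi)\,M(\psi)\pmod{t^2}\,. \]
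Give the entry in position $(i,j)$ of each triangular matrix the degree $-(i-j)^2$. By the rearrangement inequality, the main diagonal of each minor is its unique term of highest degree. These diagonals contain every coordinate of $n$, $n'$, and $\psi$ exactly once. By (F3), $\Phi(1)$ does not vanish at the origin of the chart.

The degree of $\delta M$ in $\phi$ equals the rank of $\cA$, so $\Phi(1)$ is invariant under rescaling $\phi$. Since $\Fl$ is projective, $\Phi(1)$ is a polynomial in $t$ alone. Let $U$ be the set where it is non-zero. Then $\Phi/\Phi(1)$ splits $U\times Z$, compatibly with every component of the zero set of $\Theta$.

A Schubert variety of codimension at least two is a component of the intersection of two Schubert varieties of one dimension more. So all proper Schubert varieties are obtained from Schubert divisors by taking intersections and components. We apply this three times, using (F1). The factor $\Delta$ shows that the preimage of every $\hG$-orbit closure in $\Fl\times\Fl$ is compatibly split. The factor $\Sigma_t$, for $t\ne0$, shows the same for the closure $C$ of the locus where $\gamma(t)^{-1}F$ lies in the diagonal $G\,(1,v_0)o$. The same factor, for $t=0$, shows it for the locus $C_0=\{t=0,\ F=o\}$.

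By Lemma~\ref{lemma:borel}, for each $\bu$ with rank vector $r$ there is a Schubert variety $S_\bu\subset\Fl$ such that $X_\bu$ is the union of the spaces $\cA_{F'}$ for $F'\in S_\bu$. Let $\Gamma_\bu\subset U\times Z$ be the preimage of $\hG\cdot(\{o\}\times S_\bu)$. The image of $C_0\cap\Gamma_\bu$ in $U\times R_r$ is $\{0\}\times X_\bu$.

The variety $C\cap\Gamma_\by$ is a fiber bundle with irreducible fiber over the closure of the family of diagonals, so it is irreducible. Its image over $t\ne0$ is $\gamma(t)\,G\,(1,v_0)X_\by=\gamma(t)\Omega$. Its whole image is therefore $\wt\Omega|_U$, and (F2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:degen} and \ref{thm:main}]
By Proposition~\ref{prop:split} and (F1), the intersection $\Omega_0=\wt\Omega\cap(\{0\}\times R_r)$ is reduced modulo all large primes. It is then reduced over $\C$ \cite[\S1.6]{BK}. Its components are given by Proposition~\ref{prop:support}.
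\end{proof}

A variety that is Frobenius split modulo all large primes is seminormal \cite[\S\S1.2, 1.6]{BK}. Since the family $\wt\Omega$ is trivial away from $t=0$, we also obtain the following.

\begin{cor}
The varieties $\Omega_\bw$ and $X_\bu$ are seminormal. In particular, this holds for the orbit closure of any direct sum of string modules.
\end{cor}

Zwara's example \cite{Zw} is a sum of two string modules, so ``seminormal'' cannot be replaced with ``normal''.

\section{Thom polynomials of orbits with bands}
\label{sec:bands}

Let $\bw$ be primitive, with $k=n_1+\dots+n_h$ closed strands. We now compute the class of the single orbit through $\phi^\bw(g)$. We assume that each $g_l$ is {\em regular}, meaning that it has only one Jordan block for each eigenvalue.

Take $\bw'$, $P$, and $\by$ as constructed in Lemma~\ref{lemma:sort}. Orient the closed strands of $\bw'$ and index them by the standard basis of $\Z^k$. Give each port on a closed strand a {\em charge} $\epsilon(\pi)\in\Z^k$, equal to the basis vector of the strand at entry ports and to its negative at exit ports. All other ports have charge zero. The two ports of a dot have opposite charges, and so do the two ends of a segment. When ports are permuted, they carry their charges along.

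Choose swaps $s_1,\dots,s_N$ that lead from $\bw_r$ to $\by$, each lowering the length. The charges of $\by$ then give charges on all the intermediate diagrams. Let $\cJ$ be the disjoint union of $\{1,\dots,N\}$ and the set of segments of $\bw_r$. We attach a vector $\nu_j\in\Z^k$ to each $j\in\cJ$. For a segment, it is the charge of the head. For $1\le j\le N$, it is $\epsilon(\pi)-\epsilon(\pi')$, where $\pi<\pi'$ are the ports exchanged by $s_j$ and the charges are read before the swap.

For a subset $J\subset\cJ$ we define a diagram $\by_J$ as follows. Start with $\bw_r$. For each arrow $a$, let $\sigma_1,\dots,\sigma_m$ be the segments in $J$ with label $a$, in the order of their ports. Delete them, and join the tail of $\sigma_{i+1}$ to the head of $\sigma_i$ for $1\le i<m$. Then apply, in order, the swaps $s_j$ with $j\notin J$.

Finally, fix a vector $\xi\in\Z^k$ that lies in no proper subspace spanned by vectors $\nu_j$. Call $J$ {\em admissible} if $(\nu_j)_{j\in J}$ is a basis of $\Q^k$ in which $\xi$ has positive coordinates. The variables $z_a$ are now restricted to the largest torus of rescalings that fixes the monodromy of every closed strand.

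\begin{thm}\label{thm:bands}
If every $g_l$ is regular, then
\[ \big[\,\wb{G\cdot\phi^\bw(g)}\,\big]=\sum_{J,v}\big|\det(\nu_j)_{j\in J}\big|\;\Schub_{\hat v\by_J}\,, \]
where the sum is over all admissible $J$ and all $v\in W^P$ for which $\Schub_{\hat v\by_J}$, before specialization, has degree $\codim\Omega_\bw+k$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:sort}(iii), the formula $\chi(b)=\prod_\pi b_{\pi\pi}^{\,\epsilon(\pi)}$ defines a split surjective homomorphism $\chi:P\times P\to(\C^*)^k$. Its kernel $K$ is connected and contains the diagonal copy of $P$. If $b$ fixes $\phi^{\bw'}$, then $b_{\pi\pi}=b_{\rho\rho}$ for the two ends of each segment, so $b\in K$. Hence $\chi$ descends to the dense $P\times P$-orbit in $Y$, and its fibers there are $K$-orbits.

After conjugating the matrices $g_l$ to triangular form, we can represent our $G$-orbit by a point $\phi\in(B\times B)\phi^{\bw'}$. Put $Y_g=\wb{K\phi}$. This is an irreducible $P$-stable subvariety of codimension $k$ in $Y$.

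We claim that $G\times^PY_g$ maps birationally onto $\wb{G\phi}$. Write an endomorphism of the module $\phi$ in blocks indexed by ordered pairs of classes of parallel dots (compare \cite{Kr}). Each commutation equation either forces a block to vanish, or expresses it through a neighboring block by invertible matrices. Only closed chains of blocks give conditions whose rank depends on $g$. These chains are the diagonal blocks along the bands, and they contribute the centralizers of the $g_l$. So $\dim G\phi$ is the same for all regular $g$.

The orbits for regular diagonal $g$ form a $k$-parameter family that is dense in $\Omega_\bw$. Therefore
\[ \dim G\phi\ \ge\ \dim\Omega_\bw-k\ =\ \dim(G\times^PY_g)\,. \]
It follows that $GY_g=\wb{G\phi}$, and that every orbit in $G\times^PY_g$ lying over $G\phi$ is open. There is only one such orbit, and it is a finite equivariant cover of $G\phi$. The stabilizer of $\phi$ is the group of units of an algebra, hence connected, so the cover is trivial. This proves the claim.

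We next degenerate $Y_g$. By Lemma~\ref{lemma:borel}, the variety
\[ \wt X=P_{s_N}\times^{\hB}\cdots\times^{\hB}P_{s_1}\times^{\hB}A_r \]
is a resolution of $X_\by\cong Y$. For $j\in\cJ$, let $D_j\subset\wt X$ be the divisor where the $j$'th factor lies in $\hB$ or, if $j$ is a segment, where the corresponding diagonal entry vanishes. These divisors have normal crossings, and their complement is $O_\by$.

Each intersection $D_J=\bigcap_{j\in J}D_j$ is a variety of the same kind, with the factors in $J$ omitted and $A_r$ replaced by a subspace. For a general point of this subspace, the non-zero diagonal entries can be used to clear their rows and columns. What remains is a general strictly upper triangular matrix in each block, which reduces to its superdiagonal. So the subspace is the orbit closure for the diagram used to define $\by_J$. By Lemma~\ref{lemma:borel}(ii), $D_J$ maps birationally onto $X_{\by_J}$ if all the remaining swaps lower the length. Otherwise its image has smaller dimension.

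We compute $\chi$ on $\wt X$. For each intermediate diagram $\bu$, its charges define a map $\chi_\bu(b\phi^\bu)=\prod b_{\pi\pi}^{\,\epsilon(\pi)}$ on $O_\bu$. Let $s$ be the next swap, exchanging $\pi<\pi'$. The proof of Lemma~\ref{lemma:borel}(ii) shows that $O_\bu$ is a single orbit of the group generated by $\hT$ and the unipotent radical of $P_s$. This group is normalized by $s$, so $\chi_{s\bu}(s\psi)=\chi_\bu(\psi)$ for $\psi\in O_\bu$. On the span of $\pi,\pi'$ we have
\[ n(\theta):=\begin{pmatrix}1&0\\\theta&1\end{pmatrix}
=\begin{pmatrix}1&\theta^{-1}\\0&1\end{pmatrix}s\begin{pmatrix}\theta&0\\0&-\theta^{-1}\end{pmatrix}\begin{pmatrix}1&\theta^{-1}\\0&1\end{pmatrix}. \]
Hence $\chi_{s\bu}(n(\theta)\psi)=\pm\,\theta^{\epsilon(\pi)-\epsilon(\pi')}\chi_\bu(\psi)$. In the chart $[n(\theta_N),\dots,n(\theta_1),\psi]$ of $\wt X$ we get, up to signs,
\begin{equation}\label{eqn:monomial}
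 \chi=\prod_{j\in\cJ}\theta_j^{\,\nu_j}\,,
\end{equation}
where $\theta_j$ is the diagonal entry of $\psi$ if $j$ is a segment. This chart meets every $D_J$. In particular, $\chi$ has order $\nu_j$ along $D_j$, and it has no other zeros or poles.

Consider the closures in $\wt X$ of the loci $\chi=t^\xi\chi(\phi)$, and let $t\to0$. By the valuative criterion, for any point of the limit, $\xi$ is a positive combination of the vectors $\nu_j$ of the divisors through that point. By Carath\'eodory's theorem and the choice of $\xi$, the point lies in $D_J$ for some admissible $J$.

To find the multiplicity of this $D_J$, fix general values of the coordinates other than $(\theta_j)_{j\in J}$. By (\ref{eqn:monomial}) the equations then have $|\det(\nu_j)_{j\in J}|$ simple solutions, all of which tend to zero. Pushing forward to $Y$, we find that $Y_g$ degenerates to the cycle
\begin{equation}\label{eqn:cycle}
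 \sum_J\big|\det(\nu_j)_{j\in J}\big|\;(1,v_0)X_{\by_J}\,,
\end{equation}
summed over the admissible $J$ with $\dim X_{\by_J}=\dim Y-k$.

All members of this family are $K$-stable, and the limit is also $\hT$-stable. So each component $Y'$ of (\ref{eqn:cycle}) is stable under $P\times P$. By the claim, the class of $\wb{G\phi}$ is the sum of the pushforwards of the classes $[G\times^PY']$, with the multiplicities of (\ref{eqn:cycle}).

Now $G\times^PY'$ is the restriction of $\hG\times^{P\times P}Y'$ to the diagonal of $G/P\times G/P$. Opposite Schubert classes are dual bases, so the $T$-equivariant class of the diagonal is $\sum_{v\in W^P}[\wb{BvP}/P\times\wb{B^-vP}/P]$. As in (\ref{eqn:piece}), the term for $v$ and $Y'=(1,v_0)X_{\by_J}$ pushes forward to $\Schub_{\hat v\by_J}$ if each swap in a reduced word for $\hat v$ lowers the length, and to zero otherwise. A swap changes the length by at most one, so the surviving pairs $(J,v)$ are exactly those satisfying the degree condition.
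\end{proof}

\begin{remark}
For any $G$-stable subvariety of $R$, equation (\ref{eqn:limit}) shows that its limit cycle under $\gamma(t)$ is stable under the unipotent radical of $\hB$. Further limits under one-parameter subgroups of $\hT$ make it $\hB$-stable. Its Thom polynomial is therefore a non-negative integer combination of the polynomials $\Schub_\bu$. This applies to the orbits for which some $g_l$ is not regular, but we have no combinatorial rule for the coefficients in that case.
\end{remark}

\section{Grothendieck classes}
\label{sec:ktheory}

Let $\Groth_{\bw_r}$ be the product of the factors $1-\exp(-x_\rho+x_\pi-z_a)$ over the matrix entries that vanish on $A_r$. In the situation of (\ref{eqn:dd}), put
\[ \Groth_{s\bw}=\frac{\Groth_\bw-\exp(x_\pi-x_{\pi'})\,s\,\Groth_\bw}{1-\exp(x_\pi-x_{\pi'})}\,. \]
When there are no relations, these are products of double Grothendieck polynomials.

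\begin{lemma}\label{lemma:groth}
For every lace diagram $\bw$, the class of $\cO_{X_\bw}$ in the equivariant $K$-theory of $V$ is $\Groth_\bw$.
\end{lemma}

\begin{proof}
For $\bw_r$ this follows from the Koszul complex. Suppose that $\ell(s\bw)<\ell(\bw)$, and consider $q:P_s\times^{\hB}X_\bw\to X_{s\bw}$. The source is a closed subvariety of $\bP^1\times X_{s\bw}$, so the higher direct images of its structure sheaf vanish. By the proof of Lemma~\ref{lemma:borel}(ii), each fiber is stable under a unipotent group acting non-trivially on $\bP^1$. It is therefore a point or all of $\bP^1$. So the Stein factorization of $q$ is finite, bijective, and birational over $X_{s\bw}$. It is an isomorphism since $X_{s\bw}$ is seminormal. Thus $q_*[\cO]=[\cO_{X_{s\bw}}]$, and localization on $\bP^1$ gives the recursion.
\end{proof}

Write $\bu'\preceq\bu$ if $X_{\bu'}\subset X_\bu$. Lemma~\ref{lemma:borel} describes this order combinatorially. Choose length-lowering swaps that lead from $\bw_r$ to $\bu$. Then $\bu'\preceq\bu$ if and only if $\bu'$ is obtained by applying a subsequence of them to a diagram whose point lies in $A_r$.

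For a primitive diagram $\bw$, let $I(\bw)$ be the set of diagrams that lie below some minimal diagram equivalent to $\bw$. Its {\em M\"obius function} $\mu$ is defined by requiring that, for each $\bu'\in I(\bw)$, the values $\mu(\bu)$ for $\bu\in I(\bw)$ with $\bu\succeq\bu'$ add up to one.

\begin{thm}\label{thm:k}
For every primitive lace diagram $\bw$ we have
\[ [\cO_{\Omega_\bw}]=\sum_{\bu\in I(\bw)}\mu(\bu)\,\Groth_\bu\,. \]
\end{thm}

\begin{proof}
We use the argument of Knutson \cite{Kn1}. Consider the finitely many closed sets obtained from $\Omega_0$ by taking components, unions, and intersections. They are compatibly split modulo all large primes. So the scheme-theoretic intersection of any two of them is reduced, also over $\C$, and
\[ [\cO_{C\cup C'}]=[\cO_C]+[\cO_{C'}]-[\cO_{C\cap C'}]\,. \]
Indicator functions satisfy the same relation. By Noetherian induction there are integers $m_\bu$, for $\bu\in I(\bw)$, such that both $[\cO_{\Omega_0}]=\sum m_\bu[\cO_{X_\bu}]$ and $1_{\Omega_0}=\sum m_\bu1_{X_\bu}$. Evaluating the second identity at the points $\phi^{\bu'}$ gives $m_\bu=\mu(\bu)$. The result follows from Theorem~\ref{thm:degen} and Lemma~\ref{lemma:groth}.
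\end{proof}

In Example~\ref{ex:band}, the components $X_\bu$ and $X_{\bu'}$ are three-dimensional quadric cones. They meet in the plane $X_{\bu''}$, where $\bu''$ has a loop labeled $b$ at dot $1$ and a loop labeled $a$ at dot $2$. Hence $[\cO_{\Omega_\bw}]=\Groth_\bu+\Groth_{\bu'}-\Groth_{\bu''}$. This gives the Hilbert function $2(n+1)^2-(n+1)=(2n+1)(n+1)$, in agreement with the description of $\Omega_\bw$ as the cone over $\bP^1\times\bP^1$ embedded by $\cO(2,1)$.

\end{document}
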